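\documentclass[twoside,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\dist}[1]{\|#1\|_{\TT}}

\newtheorem*{theo*}{\sc Theorem}
\newtheorem*{prop*}{\sc Proposition}
\newtheorem*{coro*}{\sc Corollary}
\theoremstyle{definition}
\newtheorem*{defi*}{\sc Definition}
\theoremstyle{remark}
\newtheorem*{rema*}{\sc Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Analytic mixing flows with singular spectra]
{A short construction of analytic mixing flows with purely singular spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fayad's theorem that every torus of dimension at
least three carries smooth mixing flows and diffeomorphisms with purely
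singular spectra, and we obtain real-analytic examples. We write down a Cantor
set of time changes of one linear flow. All but countably many are mixing, by
an integration by parts. The others are dense, and a weak limit makes their
spectra singular. Baire's theorem then gives a flow with both properties.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{main}
A system is mixing when the spectral measures of its zero mean observables
have Fourier transforms that vanish at infinity. Such measures can be singular,
but the usual proofs of singularity rest on some form of rigidity, which mixing
excludes. Fayad \cite{F06} showed that the two properties nevertheless coexist
for $C^\infty$ volume preserving flows and diffeomorphisms of $\TT^d$,
$d\geq3$. We give a short, self-contained proof of his theorem, in a stronger
form.

\begin{theo*}
For every $d\geq3$, the torus $\TT^d$ carries a real-analytic flow that
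preserves Haar measure, is mixing, and has purely singular spectrum. Its time
one map is a real-analytic diffeomorphism with the same three properties.
\end{theo*}

The proof in \cite{F06} has three main parts. It derives singularity from
localized periodic approximations, through Vitali, Lebesgue density and
Borel--Cantelli arguments. It builds a ceiling function out of trigonometric
polynomials that are nearly flat on prescribed intervals. Finally it imports
from \cite{F02} a mixing criterion for special flows. We use none of the three.
Our time change is a plain series of cosines, which is why it is analytic; we
know of no earlier analytic example. The price is that the sequence of
amplitudes comes from Baire's theorem and is not exhibited.

\subsection{Weak limits and singular spectra.}\label{crit}
For a flow $T^t$ preserving a probability measure $\mu$, let
$U^tf=f\circ T^t$ on $L^2(\mu)$. The spectral measure $\sigma_f$ is defined by
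$\langle U^tf,f\rangle=\int_\RR e^{i\lambda t}\,d\sigma_f(\lambda)$. The
spectrum is \emph{purely singular} if every $\sigma_f$ is singular with respect
to Lebesgue measure.

We never analyse the spectrum of a mixing flow directly. Instead we approximate
it by non-mixing flows of the following kind.

\begin{defi*}
A flow has an \emph{integral weak limit} if there are times $t_n\to\infty$ and
a compactly supported probability measure $P$ on $\RR$ such that
$U^{t_n}\to\int U^s\,dP(s)$ in the weak operator topology.
\end{defi*}

\begin{theo*}[Criterion for generic singularity]
Let $\cK$ be a compact metric space. For $K\in\cK$, let $T_K^t$ be a continuous
flow on $\TT^d$ preserving a probability measure $\phi_K(x)\,dx$. Assume that
$\phi_K(x)$ and, for each $t$, $T^t_Kx$ are continuous in $(K,x)$. If $T^t_K$
has an integral weak limit for a dense set of $K$, then it has purely singular
spectrum for a dense $G_\delta$ set of $K$.
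\end{theo*}

\begin{rema*}
The ingredients of this criterion are known. Integral weak limits were used to
prove singularity by Fr\k{a}czek and Lema\'nczyk \cite{FL}; see also
\cite[Theorem 3.1]{CFKU}. The fact that singularity is a $G_\delta$ condition
is central in Simon's work \cite{Si}, and Hof and Knill \cite{HK} obtained
generic singularity results for flows on $\TT^2$. The idea of passing spectral
properties from non-mixing systems with weak limits to a mixing limit was
developed for rank one transformations by Ryzhikov \cite{R}; see also Tikhonov
\cite{Ti} and the survey \cite{D}. What we add is a family of analytic flows in
which this scheme takes only a few lines of estimates.
\end{rema*}

\subsection{Time changes of linear flows.}\label{repara}
Let $\alpha\in\RR^d$ have rationally independent coordinates, and let $\phi$ be
a smooth positive function on $\TT^d$ with integral $1$. We write
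$T^t_{\alpha,\phi}$ for the flow of the vector field $\alpha/\phi$. It
preserves $\mu=\phi\,dx$.

The study of these flows goes back to Kolmogorov \cite{Ko}. For $d=2$ their
spectrum is singular, but they are never mixing (Katok \cite{Ka}, Kochergin
\cite{Koc}). Yoccoz \cite{Y} showed that the Denjoy--Koksma cancellations
behind these results can fail over translations of $\TT^2$ whose two
coordinates have interlaced denominators. Fayad \cite{F02} used such vectors to
build analytic mixing time changes on $\TT^3$, in which the orbits are sheared
along two coordinate directions in turn. On $\TT^5$ the same mechanism can give
countable Lebesgue spectrum \cite{AFK}. We prove the analytic version of the
result of \cite{F06} on time changes.

\begin{theo*}
For every $d\geq3$ there are $\alpha\in\RR^d$ and a real-analytic $\phi>0$ on
$\TT^d$ such that $T^t_{\alpha,\phi}$ is mixing and has purely singular
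spectrum.
\end{theo*}

We keep the alternating shear of \cite{Y,F02}, but tune the amplitudes so that
consecutive shears barely overlap in time. The $n$-th cosine has amplitude
$K_n/t_n$, and it shears strongly when $t_n/K_n\ll t\ll t_{n+1}$. If
$K_n\to\infty$, these ranges cover all large times and the flow is mixing. If
$K_n$ is eventually constant, only a bounded shear is present at time $t_n$,
and there is an integral weak limit.

Host's theorem \cite{H} says that a mixing automorphism with singular spectrum
is mixing of all orders. This property passes from the time one map to the
flow: split each time into its integer and fractional parts, and take a
subsequence along which the latter converge. As in \cite{F06}, we get the
following consequence.

\begin{coro*}
The flows and diffeomorphisms of Theorems \ref{main} and \ref{repara} are
mixing of all orders.
\end{coro*}

Section \ref{S2} proves Theorem \ref{crit}. Section \ref{S3} constructs the
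family and deduces Theorems \ref{repara} and \ref{main}. Each statement is
referred to by the number of its subsection.

\section{Integral weak limits and generic singularity}\label{S2}

Theorem \ref{crit} is the conjunction of the next two propositions. We write
$\chi_k(x)=e^{2\pi ik\cdot x}$ for $k\in\ZZ^d$.

\subsection{}\label{wl}
We first treat a single flow.

\begin{prop*}
A flow with an integral weak limit has purely singular spectrum.
\end{prop*}

\begin{proof}
Suppose that $\sigma_f$ is absolutely continuous. By the Riemann--Lebesgue
lemma, $U^tf\to0$ weakly as $t\to\infty$. Hence
\[
0=\Big\|\int U^sf\,dP(s)\Big\|^2=\int|\widehat P(\lambda)|^2\,d\sigma_f(\lambda),
\qquad\text{where } \widehat P(\lambda)=\int e^{i\lambda s}\,dP(s).
\]
The function $\widehat P$ is entire and $\widehat P(0)=1$, so it has at most
countably many zeros. Since $\sigma_f$ has no atoms, $\sigma_f=0$ and $f=0$.
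\end{proof}

\subsection{}\label{gdelta}
Now let $T_K^t$ satisfy the continuity assumptions of Theorem \ref{crit}.

\begin{prop*}
The set of $K$ for which $T^t_K$ has purely singular spectrum is a $G_\delta$.
\end{prop*}

\begin{proof}
Let $\sigma_{K,k}$ be the spectral measure of $\chi_k$ for $T^t_K$. It is a
probability measure, and its Fourier transform at $t$, namely
$\int\chi_k(T^t_Kx)\overline{\chi_k(x)}\phi_K(x)\,dx$, is continuous in $K$. By
L\'evy's continuity theorem $K\mapsto\sigma_{K,k}$ is weakly continuous, so
$K\mapsto\sigma_{K,k}(O)$ is lower semicontinuous for every open
$O\subset\RR$. Therefore the sets
\[
G_{k,l}=\{K:\ \sigma_{K,k}(O)>1-1/l\ \text{ for some open $O$ with }
\mathrm{Leb}(O)<1/l\}
\]
are open. The measure $\sigma_{K,k}$ is singular if and only if
$K\in\bigcap_{l\geq1}G_{k,l}$. The vectors with singular spectral measure form
a closed subspace, and the $\chi_k$ span a dense subspace. So the set in
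question is $\bigcap_{k,l}G_{k,l}$.
\end{proof}

\section{Application: a Cantor set of time changes}\label{S3}

We fix $\alpha$, give one condition on $\phi$ for mixing and one for an
integral weak limit, and then define the functions $\phi_K$. We write $\dist u$
for the distance from $u\in\RR$ to $\ZZ$. All $o(\cdot)$ and $O(\cdot)$ terms
are uniform in $x\in\TT^d$.

\subsection{Choice of the linear flow.}\label{alpha}
Put
\[
q_0=4,\qquad q_{n+1}=2^{q_n},\qquad t_n=q_{n+1}/q_{n-1}\quad(n\geq1).
\]
These numbers are powers of $2$. For $n\geq1$ they satisfy
\begin{equation}\label{growth}
q_{n+1}\geq q_n^4,\qquad q_n^3\leq t_n\leq q_{n+1},\qquad
\sum_{l\geq n}\frac1{q_l}\leq\frac2{q_n}.
\end{equation}
In particular $q_l$ divides $t_n$ for $l\leq n$. Let $j(n)=1$ for $n$ odd and
$j(n)=2$ for $n$ even, and set
\[
\alpha_1=\frac1{q_1}+\frac1{q_3}+\cdots,\qquad
\alpha_2=\frac1{q_2}+\frac1{q_4}+\cdots,\qquad \alpha_3=1 .
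\]
These three numbers are rationally independent. Indeed, let $k_1,k_2$ be
integers with $k_1\alpha_1+k_2\alpha_2\in\ZZ$. Multiplying by $q_{n-1}$ gives
$(k_{j(n)}+o(1))\,q_{n-1}/q_n\in\ZZ$ as $n\to\infty$, which forces
$k_1=k_2=0$.

There are uncountably many numbers $\beta=\sum_{l\in A}1/q_l$ with
$A\subset\{1,2,\dots\}$, and each satisfies
$\dist{t_n\beta}\leq2t_n/q_{n+1}\to0$. If $d>3$, choose
$\alpha_4,\dots,\alpha_d$ among them, each outside the $\QQ$-span of the
previous coordinates. Then $\alpha$ has rationally independent coordinates and
\begin{equation}\label{return}
t_n\alpha\to0\quad\text{in }\TT^d .
\end{equation}

For $n\geq1$ let $p_n\in[1,q_n]$ be the integer part of $q_n\alpha_{j(n)}$, and
define a homomorphism $\theta_n:\TT^d\to\TT$ by
\[
\theta_n(x)=q_nx_{j(n)}-p_nx_3 .
\]
Then $\theta_n(x+s\alpha)=\theta_n(x)+s\omega_n$, where
\begin{equation}\label{omega}
\omega_n=\frac{q_n}{q_{n+2}}+\frac{q_n}{q_{n+4}}+\cdots,\qquad
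\frac{q_n}{q_{n+2}}=\frac1{t_{n+1}}\leq\omega_n\leq\frac2{t_{n+1}} .
\end{equation}

\subsection{Criterion for mixing.}\label{mix}
In this subsection and the next, $\phi$ is any smooth positive function with
integral $1$, and $T^t=T^t_{\alpha,\phi}$. Put
$\Phi_\tau(x)=\int_0^\tau\phi(x+s\alpha)\,ds$. Then
\begin{equation}\label{flow}
T^tx=x+\tau(t,x)\,\alpha,\qquad\text{where }\ \Phi_{\tau(t,x)}(x)=t .
\end{equation}
The function $\tau$ is smooth. The shear in the direction $x_j$ is measured by
\[
D_j(t,x)=\int_0^{\tau(t,x)}\partial_j\phi(x+s\alpha)\,ds .
\]
We turn shear into mixing by testing on coboundaries and integrating by parts.
This device was used by Forni and Ulcigrai \cite{FU} and in \cite{FFK,AFK}; see
\cite{TdA} for a commutator version.

\begin{prop*}
Suppose that there are $n=n(t)$ and $M=M(t)$ such that, as $t\to+\infty$, we
have $M\to+\infty$ and
\begin{equation}\label{shear}
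D_{j(n)}(t,x)=-q_nM\big(\sin2\pi\theta_n(x)+o(1)\big).
\end{equation}
Then $T^t$ is mixing.
\end{prop*}

\begin{proof}
Let $u,g$ be smooth and let $f=\phi^{-1}\alpha\cdot\nabla u$. Such functions
$f$ are dense among the functions of zero mean in $L^2(\mu)$: taking
$u=\chi_k$ shows that a function orthogonal to all of them is constant. So it
is enough to prove that $\int(f\circ T^t)\,g\,dx\to0$.

Write $j=j(n)$. Differentiating \eqref{flow} gives
$\partial_j\tau=-D_j/(\phi\circ T^t)$, and hence
\[
(f\circ T^t)\,D_j=(\partial_ju)\circ T^t-\partial_j(u\circ T^t).
\]
Multiply by a smooth function $h$ and integrate by parts:
\begin{equation}\label{parts}
\Big|\int(f\circ T^t)\,D_j\,h\,dx\Big|\leq
\|\partial_ju\|_\infty\|h\|_\infty+\|u\|_\infty\|\partial_jh\|_\infty .
\end{equation}
Fix $\delta>0$ and take
\[
h=-\frac{g}{q_nM}\cdot\frac{\sin2\pi\theta_n}{\delta+\sin^22\pi\theta_n}.
\]
Since $\partial_j\theta_n=q_n$, the right side of \eqref{parts} is $O(1/M)$. By
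\eqref{shear},
\[
D_j\,h=g-\frac{\delta\,g}{\delta+\sin^22\pi\theta_n}+o(1).
\]
As $\theta_n$ sends Haar measure to Haar measure, we obtain
\[
\limsup_{t\to+\infty}\Big|\int(f\circ T^t)\,g\,dx\Big|\leq
\|f\|_\infty\|g\|_\infty\int_\TT\frac{\delta\,d\theta}{\delta+\sin^22\pi\theta}.
\]
The last integral tends to $0$ with $\delta$.
\end{proof}

\subsection{Criterion for an integral weak limit.}\label{limit}
Here we look only at the times $t_n$.

\begin{prop*}
Suppose that for some constant $c$, as $n\to\infty$,
\begin{equation}\label{bounded}
\Phi_{t_n}(x)=t_n+c\cos2\pi\theta_n(x)+o(1).
\end{equation}
Then $U^{t_n}\to\int_\TT U^{-c\cos2\pi\theta}\,d\theta$ weakly. In particular
$T^t$ has an integral weak limit.
\end{prop*}

\begin{proof}
By \eqref{flow}, $T^{t_n}x=T^{t_n-\Phi_{t_n}(x)}(x+t_n\alpha)$. By
\eqref{return} and \eqref{bounded}, this point is at distance $o(1)$ from
$T^{-c\cos2\pi\theta_n(x)}x$. So for continuous $f$ and $g$,
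\[
\langle U^{t_n}f,g\rangle=\int F(x,\theta_n(x))\,dx+o(1),\qquad
F(x,\theta)=f(T^{-c\cos2\pi\theta}x)\,\overline{g(x)}\,\phi(x).
\]
For every continuous $F$ on $\TT^d\times\TT$ we have
$\int F(x,\theta_n(x))\,dx\to\iint F\,dx\,d\theta$. Indeed, this holds for
characters because $q_n\to\infty$, and it extends by uniform approximation.
This proves the convergence for continuous $f,g$, hence for all
$f,g\in L^2(\mu)$.
\end{proof}

\subsection{Choice of the functions $\phi_K$.}\label{family}
Let $\cK$ be the set of sequences $K=(K_n)_{n\geq1}$ with $K_1=1$ and
$K_{n+1}-K_n\in\{0,1\}$. With the product topology it is a Cantor set. The
eventually constant sequences form a countable dense subset $\cK_0$, and all
the other sequences tend to infinity. Define
\begin{equation}\label{phi}
\phi_K(x)=1+\sum_{n\geq1}a_n\cos2\pi\theta_n(x),\qquad a_n=\frac{K_n}{t_n}.
\end{equation}
From $1\leq K_n\leq n\leq q_n$ and \eqref{growth} we get
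\begin{equation}\label{amp}
\frac1{q_{n+1}}\leq a_n\leq\frac1{q_n^{2}},\qquad\sum_n a_n\leq\frac12 .
\end{equation}
Thus $\frac12\leq\phi_K\leq\frac32$ and $\int\phi_K\,dx=1$. Moreover
$a_n\leq q_n^2\,2^{-q_n}$, while $|\cos2\pi\theta_n|\leq e^{4\pi rq_n}$ on the
complex strip $\max_j|\mathrm{Im}\,x_j|\leq r$. If $e^{4\pi r}<2$, the series
\eqref{phi} therefore converges uniformly on this strip, and uniformly in $K$.
So $\phi_K$ is real-analytic and depends continuously on $K$ in the $C^1$
topology. The flows $T^t_K=T^t_{\alpha,\phi_K}$ then satisfy the continuity
assumptions of Theorem \ref{crit}.

\begin{prop*}
\begin{enumerate}
\item If $K\notin\cK_0$, then $\phi_K$ satisfies the hypothesis of Proposition
\ref{mix}.
\item If $K\in\cK_0$, then $\phi_K$ satisfies the hypothesis of Proposition
\ref{limit}.
\end{enumerate}
\end{prop*}

We first deduce the theorems, and prove this proposition in \S\ref{estimates}.

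\subsection{Proof of Theorems \ref{repara} and \ref{main}.}
The flow $T^t_K$ has an integral weak limit for every $K$ in the dense set
$\cK_0$. By Theorem \ref{crit}, its spectrum is purely singular for all $K$ in
a dense $G_\delta$ subset of $\cK$. By Baire's theorem, a dense $G_\delta$
subset of a Cantor set is uncountable, so it contains some $K\notin\cK_0$. For
this $K$ the flow is also mixing. This proves Theorem \ref{repara}.

To pass to Haar measure, let $H:\TT^d\to\TT^d$ replace $x_3$ by
\[
x_3-\sum_{n\geq1}\frac{a_n}{2\pi p_n}\sin2\pi\theta_n(x)
\]
and keep the other coordinates. The $x_3$-derivative of this expression is
$\phi_K>0$. So $H$ is an analytic diffeomorphism with Jacobian $\phi_K$, and
the flow $H\circ T^t_K\circ H^{-1}$ preserves Haar measure. It is analytic,
mixing, and has purely singular spectrum.

Its time one map is mixing too. The spectral measures of this map are the
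images of those of the flow under $\lambda\mapsto e^{i\lambda}$. They are
singular, because $\lambda\mapsto e^{i\lambda}$ sends null sets to null sets.
This proves Theorem \ref{main}. \qed

\subsection{Proof of Proposition \ref{family}.}\label{estimates}
For $\tau,\omega>0$ and $\theta\in\TT$, the integral
$I=\int_0^\tau e^{2\pi i(\theta+s\omega)}\,ds$ satisfies
\begin{equation}\label{osc}
I=\tau\big(e^{2\pi i\theta}+O(\tau\omega)\big),\qquad
|I|=\frac{|\sin\pi\tau\omega|}{\pi\omega}\leq\frac{\dist{\tau\omega}}{\omega}
\leq\min\Big(\tau,\frac1\omega\Big).
\end{equation}
In both parts we apply the first estimate to the $n$-th term of \eqref{phi},
and the second to all the other terms.

\medskip
\noindent{\sl Proof of (1).}
For large $t$, let $n$ be the largest index with $t_n\leq t\sqrt{K_n}$, and put
$M=2\pi a_nt$. As $t\to+\infty$ we have $n\to\infty$, hence $K_n\to\infty$. By
the choice of $n$ and \eqref{omega},
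\[
M\geq2\pi\sqrt{K_n}\to\infty,\qquad
t\omega_n\leq\frac{2t}{t_{n+1}}<\frac2{\sqrt{K_{n+1}}}\to0 .
\]
The linear flow is uniquely ergodic, so $\Phi_\tau/\tau\to1$ uniformly as
$\tau\to\infty$. Hence $\tau=\tau(t,x)=t(1+o(1))$. Only the $\theta_m$ with
$m\equiv n \pmod 2$ depend on $x_{j(n)}$, so
\[
D_{j(n)}(t,x)=-2\pi\sum_{m\equiv n\ (\mathrm{mod}\ 2)}a_mq_m
\int_0^\tau\sin2\pi(\theta_m(x)+s\omega_m)\,ds .
\]
The term $m=n$ equals $-q_nM(\sin2\pi\theta_n(x)+o(1))$. By \eqref{omega} and
\eqref{amp}, the terms with $m\leq n-2$ contribute at most
\[
2\pi\sum_{m\leq n-2}\frac{a_mq_m}{\omega_m}\leq
2\pi\sum_{m\leq n-2}a_mq_{m+2}\leq\pi q_n=o(q_nM).
\]
By \eqref{growth} and \eqref{amp}, those with $m\geq n+2$ contribute at most
\[
2\pi\tau\sum_{m\geq n+2}a_mq_m\leq\frac{4\pi\tau}{q_{n+2}}
=o\Big(\frac{t}{q_{n+1}}\Big)=o(M).
\]
This proves \eqref{shear}.

\medskip
\noindent{\sl Proof of (2).}
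Let $K_n=c$ for all large $n$. We have
\[
\Phi_{t_n}(x)-t_n=\sum_{m\geq1}a_m\int_0^{t_n}
\cos2\pi(\theta_m(x)+s\omega_m)\,ds .
\]
Since $t_n\omega_n\leq2t_n/t_{n+1}\to0$, the term $m=n$ equals
$c\cos2\pi\theta_n(x)+o(1)$. The terms with $m>n$ contribute at most
$q_{n+1}\sum_{m>n}q_m^{-2}\leq2/q_{n+1}$. Those with $m<n$ contribute at most
\begin{equation}\label{past}
\sum_{m<n}a_m\frac{\dist{t_n\omega_m}}{\omega_m}.
\end{equation}
For fixed $m$, \eqref{return} gives
$\dist{t_n\omega_m}=\dist{\theta_m(t_n\alpha)}\to0$. By dominated convergence,
\eqref{past} tends to $0$ provided that
\begin{equation}\label{dom}
\dist{t_n\omega_m}\leq2\omega_m\qquad\text{for all } m<n .
\end{equation}
To check this, write $t_n\omega_m$ as the sum of $t_nq_m/q_l$ over
$l=m+2,m+4,\dots$
\begin{itemize}
\item The terms with $l\leq n$ are integers.
\item The term $l=n+1$, if it occurs, is $q_m/q_{n-1}$. It equals $1$ if
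$m=n-1$. Otherwise $m+2\leq n-1$, and it is at most
$q_m/q_{m+2}\leq\omega_m$.
\item By \eqref{growth}, the terms with $l\geq n+2$ add up to at most
\[
2t_nq_m/q_{n+2}\leq q_m/q_{n+1}\leq q_m/q_{m+2}\leq\omega_m .
\]
\end{itemize}
This proves \eqref{dom}, and with it \eqref{bounded}. \qed

\begin{thebibliography}{CFKU}

\bibitem[AFK]{AFK} F. Abdedou, B. Fayad, A. Kessi, \emph{Analytic
reparametrizations of translation toral flows with countable Lebesgue
spectrum}, arXiv:2208.10571.

\bibitem[CFKU]{CFKU} J. Chaika, K. Fr\k{a}czek, A. Kanigowski, C. Ulcigrai,
\emph{Singularity of the spectrum for smooth area-preserving flows in genus two
and translation surfaces well approximated by cylinders}, arXiv:1912.10250.

\bibitem[D]{D} A. I. Danilenko, \emph{A survey on spectral multiplicities of
ergodic actions}, arXiv:1104.1961.

\bibitem[F02]{F02} B. Fayad, \emph{Analytic mixing reparametrizations of
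irrational flows}, Ergodic Theory Dynam. Systems \textbf{22} (2002), 437--468.

\bibitem[F06]{F06} B. Fayad, \emph{Smooth mixing flows with purely singular
spectra}, Duke Math. J. \textbf{132} (2006), 371--391; arXiv:math/0412172.

\bibitem[FFK]{FFK} B. Fayad, G. Forni, A. Kanigowski, \emph{Lebesgue spectrum
of countable multiplicity for conservative flows on the torus},
arXiv:1609.03757.

\bibitem[FU]{FU} G. Forni, C. Ulcigrai, \emph{Time-changes of horocycle flows},
J. Mod. Dyn. \textbf{6} (2012), 251--273.

\bibitem[FL]{FL} K. Fr\k{a}czek, M. Lema\'nczyk, \emph{A class of special flows
over irrational rotations which is disjoint from mixing flows}, Ergodic Theory
Dynam. Systems \textbf{24} (2004), 1083--1095.

\bibitem[HK]{HK} A. Hof, O. Knill, \emph{Zero-dimensional singular continuous
spectrum for smooth differential equations on the torus}, Ergodic Theory Dynam.
Systems \textbf{18} (1998), 879--888.

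\bibitem[H]{H} B. Host, \emph{Mixing of all orders and pairwise independent
joinings of systems with singular spectrum}, Israel J. Math. \textbf{76}
(1991), 289--298.

\bibitem[Ka]{Ka} A. B. Katok, \emph{Spectral properties of dynamical systems
with an integral invariant on the torus}, Funct. Anal. Appl. \textbf{1} (1967),
296--305.

\bibitem[Koc]{Koc} A. V. Kochergin, \emph{On the absence of mixing in special
flows over the rotation of a circle and in flows on a two-dimensional torus},
Dokl. Akad. Nauk SSSR \textbf{205} (1972), 515--518.

\bibitem[Ko]{Ko} A. N. Kolmogorov, \emph{On dynamical systems with an integral
invariant on the torus}, Dokl. Akad. Nauk SSSR \textbf{93} (1953), 763--766.

\bibitem[R]{R} V. V. Ryzhikov, \emph{Weak limits of powers, simple spectrum of
symmetric products, and rank-one mixing constructions}, Sb. Math. \textbf{198}
(2007), 733--754.

\bibitem[Si]{Si} B. Simon, \emph{Operators with singular continuous spectrum:
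I. General operators}, Ann. of Math. \textbf{141} (1995), 131--145.

\bibitem[TdA]{TdA} R. Tiedra de Aldecoa, \emph{Commutator criteria for strong
mixing}, arXiv:1406.5777.

\bibitem[Ti]{Ti} S. V. Tikhonov, \emph{A complete metric in the set of mixing
transformations}, Sb. Math. \textbf{198} (2007), 575--596.

\bibitem[Y]{Y} J.-C. Yoccoz, \emph{Petits diviseurs en dimension 1},
Ast\'erisque \textbf{231} (1995), Appendix 1.

\end{thebibliography}

\end{document}
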